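\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ph}{\mathsf{phase}}

\title{Linear-Time Modular Subset Sum from Consecutive Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le and Le that modular subset sum
has a deterministic $\Oh(m)$-time algorithm. It covers every modulus $m$
and arbitrary multiplicities, and it produces the full reachable set and
a witness. The algorithm keeps one array of labels and some unordered
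lists. It needs no gcds, modular inverses, interval lists, boundary
sorting, or packed bits. The proof uses no outside theorem.

We take the input residues in increasing order. The gap between the last
two residues is a period of the reachable set, apart from exceptions that
can be listed from the sums those two residues added. Walks in steps of
this gap then find the next new sums. The cost of starting the walks is
linear because the gaps add up to less than $m$, and so do the numbers of
new sums.
\end{abstract}

\section{Introduction and main result}\label{sec:introduction}

A \emph{compact input} to modular subset sum consists of a modulus $m$ and
at most $m$ records $(x,c_x)$ with distinct $x\in\Zm$. The record $(x,c_x)$
supplies $c_x\ge0$ copies of $x$. A residue is \emph{reachable} if it is
the sum of a subset of the copies, possibly the empty one.
Le and Le~\cite{LeLe2026} recently showed that all reachable residues can
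be found in linear time. We prove their theorem and its corollary with a
simpler algorithm, which treats prime and composite moduli alike.

\begin{theorem}\label{thm:main}
Given any $m\ge1$ and a compact input, a deterministic word-RAM algorithm
computes the Boolean array of reachable residues using $\Oh(m)$ time and
$\Oh(m)$ auxiliary words. Within these bounds it also decides whether a
given target $t$ is reachable and, if so, finds integers $b_x$ with
\[
 0\le b_x\le c_x,\qquad
 \sum_x b_xx\equiv t\pmod m,\qquad
 \sum_x b_x\le m-1.
\]
The witness can also be given as a list of copies, each named by its
record and copy number.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Suppose the input is a list of $n$ residues in $[0,m)$ that may be read
twice. Then $\Oh(n+m)$ time and $\Oh(m)$ words beyond the input suffice,
and the witness is a set of positions in the list.
\end{corollary}

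\paragraph{Prior work and attribution.}
Axiotis et al.~\cite{AxiotisEtAl2019} reach randomized near-linear time by
listing only the new sums in each step of Bellman's dynamic program.
Cardinal and Iacono~\cite{CardinalIacono2021} and Axiotis et
al.~\cite{AxiotisEtAl2021} list them with hashing or dynamic strings.
Pot\k{e}pa~\cite{Potepa2021} obtains deterministic time
$\Oh(m\log m\,\alpha(m))$ with shift-trees and a carefully chosen input
order. We keep this framework and its recovery of witnesses through
parents.

The closest work is that of Le and Le~\cite{LeLe2026}. We take from them
the idea of finding new sums from the boundary of the reachable set in an
earlier direction, and charging that boundary to earlier growth.
They store sorted runs along the cycles of the last residue. This leaves
two costs to control. The first is sorting the run endpoints, which they
bound with radix sort, a divisor estimate, and a theorem of DeVos, Goddyn,
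Mohar, and \v{S}\'amal~\cite{DeVosEtAl2007}. The second is handling cycles
without endpoints, for which they group the input by gcd and, following a
suggestion of Pot\k{e}pa, pack cycle states into words. A sieve and batch
inversion supply their gcds and coordinates.

Two changes remove all of these steps. We find each run of new sums by
walking along it, so its endpoints need no order and no coordinates.
We also walk in the direction of a \emph{difference} $g$ of consecutive
input residues. The interval $[0,g)$ meets every cycle of this direction,
and the lengths of these intervals telescope.

Our tools have precedents in other settings. Algorithms for matching with
mismatches encode a string along an approximate period $g$, for instance
by its first $g$ letters and its mismatches at shift
$g$~\cite{CliffordEtAl2016,CliffordEtAl2019}. Lemma~\ref{lem:first} starts
from the same information. Lemma~\ref{lem:breaks} combines the familiar
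symmetry of subset sums with an explicit form of the subadditivity of
$d\mapsto|(S+d)\setminus S|$, used by Erd\H{o}s and
Heilbronn~\cite{ErdosHeilbronn1964} and Olson~\cite{Olson1968}.
The use of gaps was suggested by the classical telescoping bound on
$\sum_i1/\operatorname{lcm}(a_i,a_{i+1})$ for increasing sequences; see
Borwein~\cite{Borwein1978} for its sharp form. The proofs below do not
depend on any of these papers.

\paragraph{Model and input conventions.}
As in~\cite{LeLe2026}, words have $\Omega(\log(m+1))$ bits, a record
occupies $\Oh(1)$ words, and arithmetic, comparisons, and array access take
constant time. Residues are integers in $[0,m)$, added modulo $m$.
We write $A+x=\{a+x:a\in A\}$ and $x-A=\{x-a:a\in A\}$.
Lists are unordered and may contain repeats. The union of lists is their
concatenation, and $|A|$ is the length of the list $A$.

Since $m$ equal copies sum to zero, we may replace each $c_x$ by
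$\min\{c_x,m-1\}$. Write these counts into a table indexed by residue.
One pass through it lists the nonzero residues of positive count as
\[
 0<x_1<x_2<\cdots<x_r<m.
\]
This takes $\Oh(m)$ time and is the only preprocessing.

\paragraph{Proof overview.}
Call $z$ a \emph{$g$-break} of a set $S\subseteq\Zm$ if exactly one of $z$
and $z-g$ lies in $S$. Given a list $B$ containing the $g$-breaks of the
reachable set, we can add a record in time $\Oh(g+|B|)$ plus constant time
per new sum (Section~\ref{sec:core}). When $g$ is the gap between the
previous two residues, such a list needs only six entries for each sum
those two records added (Section~\ref{sec:breaks}). Summing over the
records gives linear time (Section~\ref{sec:total}). The array of labels
then yields a witness (Section~\ref{sec:witness}).

\section{The core algorithm: one record}\label{sec:core}

Let $S_i$ be the set reachable from the first $i$ records, with
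$S_0=\{0\}$. \emph{Phase $i$} lists the new sums
$N_i=S_i\setminus S_{i-1}$. We keep an array $\Ph$ with $\Ph[0]=0$ and all
other entries initially $\infty$. Phase $i$ \emph{marks} each new sum $z$
by setting $\Ph[z]\gets i$.

Fix a phase $i$ and put $S=S_{i-1}$ and $x=x_i$. Throughout the phase,
$z\in S$ is equivalent to $\Ph[z]<i$. The first copy of $x$ adds the set
$Q=(S+x)\setminus S$. Thus $z$ is an unmarked element of $Q$ exactly when
it passes the test
\begin{equation}\label{eq:test}
 \Ph[z]=\infty\quad\text{and}\quad\Ph[z-x]<i.
\end{equation}
A \emph{walk} with step $g$ starts at a residue $z$, called its
\emph{seed}. As long as $z$ passes~\eqref{eq:test}, the walk marks $z$ and
moves to $z+g$.

\begin{lemma}[First copy]\label{lem:first}
Let $1\le g\le m$, and let the list $B$ contain every $g$-break of $S$.
Run one walk with step $g$ from each entry of
\[
 [0,g)\cup B\cup(B+x),
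\]
in any order. These walks mark exactly $Q$ and make $g+2|B|+|Q|$ tests.
\end{lemma}
\begin{proof}
Only elements of $Q$ are marked. Suppose some element of $Q$ stays
unmarked, and let $z\in[0,m)$ be the smallest. Then $z$ is never tested,
so it is not a seed. Hence $z\ge g$, and neither $z$ nor $z-x$ is a
$g$-break. From $z\notin S$ and $z-x\in S$ we get
\[
 z-g\notin S,\qquad z-g-x\in S.
\]
So $z-g$ is a smaller element of $Q$, and some walk marks it. That walk
tests $z$ next, a contradiction.

Each element of $Q$ passes one test, and each of the $g+2|B|$ walks ends
with one failed test.
\end{proof}

\begin{lemma}[Remaining copies]\label{lem:rest}
Once $Q$ is marked and listed, all of $N_i$ can be marked and listed in
$\Oh(1+|N_i|)$ time.
\end{lemma}
\begin{proof}
Let $T_k=S+\{0,x,\ldots,kx\}$, so that copy $k$ adds
$Q_k=T_k\setminus T_{k-1}$ and $Q_1=Q$. Since $T_{k+1}=T_k\cup(T_k+x)$ and
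$T_{k-1}+x\subseteq T_k$,
\begin{equation}\label{eq:rounds}
 Q_{k+1}=(Q_k+x)\setminus T_k.
\end{equation}
After copy $k$, the residues outside $T_k$ are those with label $\infty$.
One pass through $Q_k$ therefore finds and marks $Q_{k+1}$. Stop when
$k=c_x$, or when $Q_k$ is empty, since then all later sets are empty too.
The sets $Q_k$ are disjoint and have union $N_i$, which gives the bound.
\end{proof}

\section{Listing breaks: two consecutive records}\label{sec:breaks}

We now choose the step $g_i$ and the list $B_i$ for phase $i$.
No set has an $m$-break, so for $i\le2$ we take $g_i=m$ and
$B_i=\varnothing$. For $i\ge3$, put
\[
 u=x_{i-2},\qquad v=x_{i-1},\qquad N=N_{i-2}\cup N_{i-1},\qquad
 \sigma=\sum_{j<i}c_{x_j}x_j\bmod m,
\]
and define
\begin{equation}\label{eq:breaks}
 g_i=v-u,\qquad W=N\cup(\sigma-N),\qquad B_i=W\cup(W-u)\cup(W+g_i).
\end{equation}
The list $B_i$ has length $6(|N_{i-2}|+|N_{i-1}|)$.

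\begin{lemma}[Recent sums locate the breaks]\label{lem:breaks}
Every $g_i$-break of $S=S_{i-1}$ lies in $B_i$.
\end{lemma}
\begin{proof}
We may assume $i\ge3$. Let $d\in\{u,v\}$. An element of
$S\setminus N=S_{i-3}$ is the sum of a subset containing no copy of $d$.
We can add one, so
\[
 (S\setminus N)+d\subseteq S.
\]
Replacing a subset by its complement among the copies of the first $i-1$
records shows that $\sigma-S=S$.

Now let $s\in S\setminus W$. Both $s$ and $\sigma-s$ lie in $S\setminus N$.
Hence $s+d\in S$ and $\sigma-s+d\in S$, and reflecting the latter gives
$s-d\in S$. It follows that two residues outside $W$ that differ by $u$ or
by $v$ are either both in $S$ or both outside $S$.

If $z\notin B_i$, then all three residues of the path
\[
 z\xrightarrow{\ +u\ }z+u\xrightarrow{\ -v\ }z-g_i
\]
lie outside $W$. Membership in $S$ is constant along the path, so $z$ is
not a $g_i$-break.
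\end{proof}

Two examples show the roles of the seeds. Take $m=100$ and the records
$(1,20)$, $(2,1)$, $(3,1)$, $(50,1)$. Phase $4$ has $S=\{0,\ldots,25\}$,
$N=\{21,\ldots,25\}$, $\sigma=25$, and step $1$. Reflection puts the break
$0$ into $B_4$. This makes $50$ a seed, and $Q=\{50,\ldots,75\}$ starts
there.

Next take $m=12$ and the records $(2,5)$, $(4,1)$, $(6,1)$, $(7,1)$.
Phase $1$ reaches all even residues, and phases $2$ and $3$ add nothing.
Phase $4$ has step $2$ and $B_4=\varnothing$. The walk from the seed
$1\in[0,2)$ marks the whole cycle of odd residues.

\section{Linear total search time}\label{sec:total}

Algorithm~\ref{alg:main} is the complete procedure.

\begin{algorithm}[H]
\caption{Reachable residues by walks along consecutive gaps}\label{alg:main}
\begin{algorithmic}[1]
\Require residues $0<x_1<\cdots<x_r<m$ with counts $1\le c_{x_i}<m$
\State $\Ph[0]\gets0$;\quad $\Ph[z]\gets\infty$ for $0<z<m$;\quad $\sigma\gets0$
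\For{$i=1,\ldots,r$}
 \State $x\gets x_i$;\quad $g\gets m$;\quad $B\gets\varnothing$;\quad $Q\gets\varnothing$
 \If{$i\ge3$} \Comment{Lemma~\ref{lem:breaks}}
  \State $g\gets x_{i-1}-x_{i-2}$;\quad $N\gets N_{i-2}\cup N_{i-1}$
  \State $W\gets N\cup(\sigma-N)$;\quad $B\gets W\cup(W-x_{i-2})\cup(W+g)$
 \EndIf
 \For{each seed $s$ in $[0,g)\cup B\cup(B+x)$} \Comment{Lemma~\ref{lem:first}}
  \State $z\gets s$
  \While{$\Ph[z]=\infty$ and $\Ph[z-x]<i$}
   \State $\Ph[z]\gets i$;\quad append $z$ to $Q$;\quad $z\gets(z+g)\bmod m$
  \EndWhile
 \EndFor
 \State $N_i\gets Q$;\quad $k\gets1$
 \While{$k<c_x$ and $Q\ne\varnothing$} \Comment{Lemma~\ref{lem:rest}}
  \State $Q\gets\{z\in Q+x:\Ph[z]=\infty\}$;\quad $k\gets k+1$
  \State $\Ph[z]\gets i$ for each $z\in Q$;\quad append $Q$ to $N_i$
 \EndWhile
 \State $\sigma\gets(\sigma+c_xx)\bmod m$
\EndFor
\State \Return $\Ph$
\end{algorithmic}
\end{algorithm}

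\begin{lemma}[All phases]\label{lem:total}
Algorithm~\ref{alg:main} gives finite labels to exactly the reachable
residues. It uses $\Oh(m)$ time and $\Oh(m)$ words.
\end{lemma}
\begin{proof}
By induction on $i$, Lemmas~\ref{lem:breaks}, \ref{lem:first},
and~\ref{lem:rest} show that phase $i$ marks and lists exactly $N_i$.
Including the construction of $B_i$, it costs $\Oh(g_i+|B_i|+|N_i|)$.
The sets $N_i$ are disjoint and avoid zero. Each is used in at most two of
the lists $B_j$. The steps after the first two are consecutive gaps of an
increasing sequence in $[0,m)$, so their sum is less than $m$. Therefore
\[
 \boxed{\ \sum_i|N_i|<m,\qquad \sum_i|B_i|<12m,\qquad \sum_ig_i<3m.\ }
\]
The total time is $\Oh(m)$. The array and all lists ever built have total
length $\Oh(m)$.
\end{proof}

\section{Witnesses and total complexity}\label{sec:witness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
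Preprocess the records, run Algorithm~\ref{alg:main}, and output for each
$z$ whether $\Ph[z]<\infty$. By Lemma~\ref{lem:total} this is the required
array, and it decides whether $t$ is reachable. The case $r=0$, which
includes $m=1$, has no phases and needs no separate treatment.

Suppose $t$ is reachable. Start with $z=t$ and all $b_x=0$. While $z\ne0$,
put $i=\Ph[z]$, increase $b_{x_i}$ by one, and replace $z$ by its
\emph{parent} $z-x_i$.

For the analysis, give each nonzero reachable $z$ the pair $(i,k)$ for
which $z$ lies in the set $Q_k$ of phase $i$. Here $1\le k\le c_{x_i}$.
The parent of $z$ lies in $S_{i-1}$ if $k=1$, and in $Q_{k-1}$ if $k>1$
by~\eqref{eq:rounds}. So every parent is reachable, and the pairs strictly
decrease in lexicographic order until the loop arrives at zero.
No pair repeats, so $b_{x_i}\le c_{x_i}$. No nonzero residue repeats, so
$\sum_xb_x\le m-1$. The subtractions take $t$ to zero, so
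$\sum_xb_xx\equiv t\pmod m$. To name individual copies, list the copies
numbered $1,\ldots,b_x$ of each record. The reconstruction takes $\Oh(m)$
time and words.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
On the first reading, count the copies of each residue, stopping each
counter at $m-1$. Theorem~\ref{thm:main} gives the reachable set and, for
a reachable target, the counts $b_x$. On the second reading, whenever the
current entry $x$ has $b_x>0$, output its position and decrease $b_x$.
\end{proof}

\end{document}
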